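\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\ee}{\mathrm e}

\begin{document}

\title{On the $k$-connectivity thresholds in Avoider--Enforcer games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the strict $(1:b)$ Avoider--Enforcer $k$-connectivity game, the players take turns claiming exactly one and exactly $b$ edges of $K_n$, respectively. Enforcer wins if Avoider's final graph is $k$-connected. For the edge-connectivity version, Hefetz, Krivelevich and Szab\'o showed in 2007 that the threshold biases lie between roughly $n/(2k)$ and $n/k$, leaving a gap of a factor of two.

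We close this gap asymptotically in $k$, for vertex-connectivity as well as for edge-connectivity and minimum degree. For all $k\ge2$ and all $b$, Enforcer wins provided that $n\ge (b+1)(k+C\sqrt{k\ln k})$, where $C$ is an absolute constant. For large $k$, Avoider wins provided that $n\le (b+1)(k+c\sqrt k)$. Hence the lower and upper thresholds of all three games are $(1+o(1))n/k$ when $k\to\infty$ and $k=o(n)$, and the second-order term is determined up to a factor of $O(\sqrt{\ln k})$.
\end{abstract}

\section{Introduction}

In a \emph{positional game}, two players alternately claim elements of a finite board, and the winner is decided by the sets they own at the end. The books \cite{Beck08,book} give an account of the subject. This paper concerns \emph{Avoider--Enforcer} games on the edges of a complete graph, in which one player tries to stay clear of an increasing graph property and the other tries to push her into it. We first describe the rules and the earlier results, and then state our own.

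\subsection{Strict and monotone rules}
Let $\cP$ be an increasing property of graphs on $n$ vertices. In each round of the \emph{strict $(1:b)$ game}, Avoider claims exactly one free edge of $K_n$, and then Enforcer claims exactly $b$ free edges, or all of them if fewer remain. Enforcer wins if the spanning graph formed by Avoider's edges has $\cP$ once the board is exhausted.

The winner need not depend monotonically on $b$, so Hefetz, Krivelevich and Szab\'o \cite{HKS} introduced two thresholds. The \emph{lower threshold} $f^-_\cP(n)$ is the largest integer such that Enforcer wins with every bias up to it. The \emph{upper threshold} $f^+_\cP(n)$ is the largest bias with which he wins.

Under the \emph{monotone} rules of \cite{HKSS}, the players may claim more edges than their biases prescribe. Avoider can then keep a vertex isolated once $b\ge(1+o(1))n/\ln n$ \cite{HKSS}, which is also the point where isolated vertices appear under random play. Under the strict rules Enforcer can do much better. All games below are strict.

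\subsection{The Avoider--Enforcer $k$-connectivity game}
It was shown in \cite{HKS} that Enforcer can force a spanning tree on any graph with $b+1$ edge-disjoint spanning trees. It follows that the connectivity game on $K_n$ has both thresholds equal to $n/2+O(1)$. Forcing $k$ disjoint trees gives, for the property $\cP$ of being $k$-edge-connected,
\begin{equation}\label{eq:old}
\frac{n}{2k}-O(1)\le f^-_\cP(n)\le f^+_\cP(n)\le \frac nk+O(1).
\end{equation}
The upper bound holds because Avoider must claim at least $kn/2$ edges in order to lose. The same bounds apply to the property of having minimum degree at least $k$.

Bednarska-Bzd\c ega \cite{Bed} studied the minimum degree game, and proved that for $k=1$ its threshold equals that of connectivity. Thus the lower bound in \eqref{eq:old} is the truth when $k=1$. To our knowledge, the correct leading constant for large $k$ has remained open in both games. For vertex-connectivity, the expansion method of Krivelevich and Szab\'o \cite{KS} (see also \cite{HKSS}) works for fixed $k$ and $b\le(1-o(1))n/\ln n$. It also applies under the monotone rules, so it cannot reach larger biases.

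\subsection{Our contributions}
Avoider's final graph has average degree about $n/(b+1)$. Our main result says that Enforcer can force almost this much vertex-connectivity, whatever the bias.

\begin{theorem}\label{thm:enforcer}
There is an absolute constant $C$ such that the following holds for all $k\ge2$ and $b\ge1$. If
\[
n\ge (b+1)\big(k+C\sqrt{k\ln k}\big),
\]
then Enforcer can force Avoider's graph to be $k$-connected in the $(1:b)$ game on $K_n$.
\end{theorem}

The error term does not depend on $n$. In particular, $k$ may be fixed and $b$ linear in $n$, a range in which random play leaves linearly many isolated vertices. Our second result shows that an error of order $\sqrt k$ is unavoidable.

\begin{theorem}\label{thm:avoider}
There are absolute constants $c,d_0>0$ such that the following holds. If $d=(n-1)/(b+1)\ge d_0$, then in the $(1:b)$ game on $K_n$ Avoider can ensure that her final graph has a vertex of degree at most $d-c\sqrt d$.
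\end{theorem}

Together, the two theorems improve both sides of \eqref{eq:old} for large $k$.

\begin{cor}\label{cor:main}
Let $\cP$ be the property of being $k$-connected, of being $k$-edge-connected, or of having minimum degree at least $k$. For all sufficiently large $k$ and all $n\ge 3k$,
\[
\frac{n}{k+C\sqrt{k\ln k}}-2\le f^-_\cP(n)\le f^+_\cP(n)\le\frac{n}{k+c\sqrt k}.
\]
In particular, both thresholds are $(1+o(1))n/k$ if $k\to\infty$ and $k=o(n)$.
\end{cor}

Enforcer's strategy has two ingredients. The first is a potential function in the tradition of Erd\H os and Selfridge \cite{ES}, with weights as in discrepancy games \cite{AKSS}, analysed as in \cite{HKS}. Used alone, it would give an error of order $\sqrt{k\ln n}$. We let a small proportion of the vertices fall behind, and then protect them by a pairing strategy. The idea of freezing endangered objects and treating them separately goes back to Beck \cite{Beck91}.

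The second ingredient converts large degrees into connectivity. On a sparse reserve of edges, Enforcer forces many random vertex sets to be connected, so that every small separator misses some of them. Random families of this kind are a standard device in network design; see, e.g., \cite{CK}. The proof of Theorem~\ref{thm:avoider} is a variance argument, related in spirit to Beck's bound for the Maker--Breaker degree game \cite{Beck94}.

\subsection{Organisation}
Section~\ref{sec:prelim} collects notation and three simple facts. Theorem~\ref{thm:avoider} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:upper}. In Section~\ref{sec:lower} we prove Theorem~\ref{thm:enforcer}, assuming a proposition about the reserve, which we establish in Section~\ref{sec:reserve}. Section~\ref{sec:remarks} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $q=b+1$, and $G_A$ is Avoider's graph. An edge is \emph{free} if neither player has claimed it. We use the standard Chernoff bounds. We also use the theorem of Nash-Williams \cite{NW} and Tutte \cite{Tutte} that every $2q$-edge-connected graph has $q$ edge-disjoint spanning trees.

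A \emph{balanced board} is a set of edges whose size is divisible by $q$. Enforcer will always answer a move of Avoider on a balanced board by claiming $b$ edges of the same board. He will not play there otherwise, so such an answer is always possible. A \emph{box} is a balanced board with exactly $q$ edges. Avoider gets exactly one edge from each box.

The next two facts are due to Hefetz, Krivelevich and Szab\'o \cite{HKS}. We include the short proofs in the form we need.

\begin{fact}\label{fact:trees}
If a balanced board is the union of $q$ edge-disjoint spanning trees on a vertex set $U$, then Enforcer can force Avoider's edges on it to form a spanning tree on $U$.
\end{fact}

\begin{proof}
Suppose that Avoider claims an edge $xy$ of one of the trees. In each of the other $b$ trees, Enforcer claims an edge of the path joining $x$ and $y$. After contracting $xy$, the free edges again form $q$ edge-disjoint spanning trees of a multigraph, and we continue by induction.
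\end{proof}

\begin{fact}\label{fact:criterion}
Let $\cF$ be a family of subsets of a balanced board such that $\sum_{F\in\cF}(1+1/b)^{-|F|}\le 1/\ee$. Then Enforcer can force Avoider to claim an edge of every $F\in\cF$.
\end{fact}

\begin{proof}
Give $F$ weight $0$ if Avoider has an edge in it, and weight $(1+1/b)^{-r}$ otherwise, where $r$ is the number of its free edges. The weight of a free edge is the sum of the weights of the sets containing it. Enforcer claims free edges of minimum weight, one at a time.

Each of his edges increases the total weight of $\cF$ by $1/b$ times its own weight, and weights do not decrease during his move. Avoider's next edge is therefore at least as heavy as each of his, and cancels the whole increase. So the total weight is at most $1/\ee$ after each of her moves, and is always at most $(1+1/b)^b/\ee<1$. A set claimed entirely by Enforcer would have weight $1$.
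\end{proof}

The last fact deals with remainders.

\begin{fact}\label{fact:short}
Suppose that Enforcer has a strategy forcing $\cP$ in which he claims exactly $b$ edges in every round, with at most one exception. Suppose that in the exceptional round he claims fewer than $b$ edges, and leaves a number of free edges divisible by $q$. Then he can force $\cP$ in the strict game.
\end{fact}

\begin{proof}
Enforcer follows the strategy in an imagined game. In the exceptional round he completes his real move arbitrarily. Let $Z$ be the set of his real edges that are still free in the imagined game. Whenever the strategy later asks for an edge of $Z$, he claims another free edge instead, if there is one. Thus $|Z|\le b$ after every round.

From the exceptional round on, each round leaves a multiple of $q$ free edges in the imagined game. If this number is positive, then it exceeds $|Z|$, and Avoider has a move in the real game. Hence both games end in the same round, with the same graph $G_A$.
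\end{proof}

\section{Proofs of Theorem~\ref{thm:avoider} and Corollary~\ref{cor:main}}\label{sec:upper}

Let $d=(n-1)/q$. At any point of the game, let $A_v$ and $E_v$ be the numbers of edges at $v$ claimed by Avoider and Enforcer, and put
\[
x_v=A_v-E_v/b.
\]
After each complete round we have $\sum_v x_v=0$.

\begin{lemma}\label{lem:abandon}
Suppose that $x_v\le-\sigma\le0$ at the start of the game or after a complete round. Then Avoider can ensure that her final degree at $v$ is at most $d-\sigma/2+1$.
\end{lemma}

\begin{proof}
She avoids the edges at $v$ until no other free edge remains, and then gets one edge in every $q$, rounded up. Her final degree is at most
\[
A_v+\frac{n-1-A_v-E_v}{q}+1=d+\frac bq\,x_v+1\le d-\frac\sigma2+1.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:avoider}}]
Put $h=\sqrt d/9$ and $\sigma=h/64$, and take $d_0$ large, so that in particular $h\ge4$. The game has $\lfloor nd/2\rfloor$ complete rounds. By Lemma~\ref{lem:abandon}, it suffices to show that Avoider can achieve $x_v\le-\sigma$ for some $v$ after one of them. The theorem then holds with $c=1/2000$.

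Avoider fixes an order of the vertices. Before each round she \emph{opens} vertices in this order, if necessary, until the last opened vertex $u$ has a free edge. So the other opened vertices have no free edges. She then claims a free edge $uw$ with $x_w$ as large as possible. Suppose for a contradiction that $x_v>-\sigma$ for all $v$ after every complete round.

Define the convex function $\varphi(x)=\max\{h-x,0\}^2/(2h)$, and let $g(x)=-\varphi'(x)=\max\{1-x/h,0\}$. For $x>-\sigma$ we have $0\le\varphi(x)\le h$ and $0\le g(x)\le2$. Consider
\[
\Psi=3\sum_{v\text{ opened}}x_v+\sum_{v\text{ not opened}}\varphi(x_v).
\]
Initially $\Psi\ge0$. Opening a vertex decreases $\Psi$ by at most $h+3\sigma\le2h$. After the last complete round, the sum of $x_v$ over the opened vertices is at most $\sigma n$, so $\Psi\le3\sigma n+hn\le2hn$. Consequently,
\begin{equation}\label{eq:totalgain}
\text{the total increase of $\Psi$ during the complete rounds is at most }4hn.
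\end{equation}

Consider a complete round in which Avoider claims $uw$. Let $Z$ be the set of vertices $z$ such that Enforcer claims $uz$ in this round, and write $|Z|=(1-\theta)b$. Below, the values $x_v$ are taken at the start of the round. Call $v$ \emph{high} if $x_v>h/2$. Call the round \emph{bad} if $Z$ contains more than $b/2$ high vertices.

\begin{claim}\label{cl:gain}
No complete round decreases $\Psi$. A complete round that is not bad increases $\Psi$ by at least $1/(4h)$.
\end{claim}

\begin{proof}
Let $\Delta_v$ be the change in $x_v$. Then $\Delta_u=\theta$ and $1-\theta\le\Delta_w\le1$. Moreover, $\Delta_z\le-1/b$ for $z\in Z$, and $\Delta_v\le0$ for every other unopened $v$. Let
\[
Q=\varphi(x_w+\Delta_w)-\varphi(x_w)+g(x_w)\Delta_w\ge0.
\]
By convexity, $\Psi$ increases by at least
\[
3\theta-g(x_w)+\frac1b\sum_{z\in Z}g(x_z)+Q
\ \ge\ \theta+\frac1b\sum_{z\in Z}\big(g(x_z)-g(x_w)\big)+Q.
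\]
Every term on the right is non-negative, because $x_z\le x_w$ for $z\in Z$.

Now suppose that the round is not bad. If $\theta\ge1/4$, we are done, so let $\theta<1/4$. If $x_w\le h-1$, then $Q=\Delta_w^2/(2h)\ge1/(4h)$. Otherwise $g(x_w)\le1/h\le1/4$. At least $b/4$ vertices $z\in Z$ are not high, and they satisfy $g(x_z)\ge1/2$. The middle term is then at least $1/16\ge1/(4h)$.
\end{proof}

\begin{claim}\label{cl:bad}
There are at most $nd/6$ bad rounds.
\end{claim}

\begin{proof}
Consider the period during which a given vertex $u$ is the last opened one. At its start, the positive values $x_v$ sum to at most $\sigma n$, so at most $2\sigma n/h=n/32$ vertices are high. During the period, $x_z$ can increase for $z\ne u$ only if Avoider claims $uz$. So every high vertex that appears in a set $Z$ was already high at the start of the period, and it appears only once. The period thus contains at most $(n/32)/(b/2)\le n/(8q)$ bad rounds. Summing over $u$ gives at most $n^2/(8q)\le nd/6$.
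\end{proof}

At least $\lfloor nd/2\rfloor-nd/6\ge nd/4$ complete rounds are not bad. By Claim~\ref{cl:gain}, the total increase of $\Psi$ is at least $nd/(16h)=81hn/16$. This contradicts \eqref{eq:totalgain}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:main}}]
A $k$-connected graph is $k$-edge-connected, and a $k$-edge-connected graph has minimum degree at least $k$. So the lower bound follows from Theorem~\ref{thm:enforcer}.

Suppose now that Enforcer can force minimum degree at least $k$ with bias $b$. Lemma~\ref{lem:abandon} with $\sigma=0$ gives $d\ge k-1\ge d_0$. By Theorem~\ref{thm:avoider} we have $k\le d-c\sqrt d$, and hence $d\ge k+c\sqrt k$. This yields the upper bound.
\end{proof}

\section{Enforcer's strategy}\label{sec:lower}

This section proves Theorem~\ref{thm:enforcer}. It suffices to treat $k\ge k_0$ for an absolute constant $k_0$. Indeed, smaller values of $k$ follow from the case $k=k_0$ by enlarging $C$.

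\subsection{The general setup}\label{sec:setup}
Put
\[
t=\big\lceil300\sqrt{k\ln k}\,\big\rceil,\qquad D=k+700t.
\]
We choose $k_0$ large enough for all the estimates below; in particular $D\le2k$. We will show that Enforcer wins whenever $n\ge Dq$. Fix a set $V$ of exactly $Dq$ vertices, so that $kq\le|V|\le2kq$.

The following proposition is proved in Section~\ref{sec:reserve}.

\begin{prop}\label{prop:reserve}
There are a partition of $V$ into \emph{classes} and a collection of pairwise disjoint balanced boards inside $V$, whose union we call the \emph{reserve}, with the following properties.
\begin{enumerate}[{\rm (P1)}]
\item Every class has at most $s$ vertices, where $s-1\le2q/k^2$.
\item Every vertex is incident to at most $660tq$ edges of the reserve.
\item Enforcer can play on these boards so that the following holds at the end of the game. For every $X\subseteq V$ with $|X|<k$, some component of $G_A[V]-X$ contains all but at most $t-1$ of the classes disjoint from $X$.
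\end{enumerate}
\end{prop}

For each vertex outside $V$, we form $k$ disjoint boxes from its edges to $V$. The edges of $K_n$ that lie neither in these boxes nor in the reserve form the \emph{main board}. As the game proceeds, Enforcer will move some free edges from the main board into new boxes.

\begin{prop}\label{prop:degree}
Enforcer has a strategy for the main board and the new boxes which guarantees that every $v\in V$ has $G_A$-neighbours in at least $k+t$ different classes. He answers each move on the main board with $b$ of its edges, or with all its remaining edges if there are fewer.
\end{prop}

\subsection{Proof of Theorem~\ref{thm:enforcer}}
Enforcer always answers on the board where Avoider has just played, using Propositions~\ref{prop:reserve} and~\ref{prop:degree}. He claims fewer than $b$ edges at most once, namely when the main board runs out. After that round all free edges lie in balanced boards, so their number is divisible by $q$. By Fact~\ref{fact:short}, it is enough to show that this strategy makes $G_A$ $k$-connected.

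Let $X\subseteq V$ with $|X|<k$, and let $L$ be the component given by (P3). Every $v\in V\setminus X$ has neighbours in at least $k+t$ classes. At most $k-1$ of these classes meet $X$, and at most $t-1$ of the others are not contained in $L$. Hence $v$ has a neighbour in $L$, and so $v\in L$. This shows that $G_A[V]$ is $k$-connected. Each vertex outside $V$ has at least $k$ neighbours in $V$, so $G_A$ is $k$-connected too.\qed

\subsection{The main board}
It remains, in this section, to prove Proposition~\ref{prop:degree}.

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:degree}}]
Some vertices of $V$ will be declared \emph{frozen}; initially none is. For $u,v\in V$, a free edge $vu$ of the main board is \emph{live at $v$} if $v$ is not frozen and the class of $u$ has not been \emph{counted at $v$}. That class becomes counted at $v$ when Avoider claims an edge $vu$ which is live at $v$. Edges with an end outside $V$ are never live.

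Let $a_v$ be the number of classes counted at $v$. Let $e_v$ be the number of edges that Enforcer has claimed while they were live at $v$. With $\alpha=\sqrt{(\ln k)/k}\le1/2$, put
\[
w_v=(1-\alpha)^{a_v}(1+\alpha/b)^{e_v},\qquad \Phi=\sum_{v\in V}w_v.
\]
The \emph{weight} of a free edge of the main board is the sum of $w_v$ over those ends $v$ at which it is live. Note that $w_v$ no longer changes once $v$ is frozen.

Enforcer answers a move on the main board in two steps.

\begin{enumerate}[{\rm (a)}]
\item As long as some unfrozen vertex $v$ has $w_v\ge k$, he does the following. He groups the edges live at $v$ according to the class of their other end. He collects whole groups into a bundle until it has at least $q$ edges, then starts a new bundle, and so on. From each completed bundle he moves $q$ edges into a new \emph{box of $v$}. The unused edges stay on the main board. He then declares $v$ frozen.
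\item He claims $b$ free edges of the main board, or all of them if fewer remain. He takes them one at a time, each time choosing an edge of minimum weight.
\end{enumerate}

\begin{claim}\label{cl:potential}
At most $2q$ vertices are ever frozen, and $w_v\le2k$ for all $v$ at all times.
\end{claim}

\begin{proof}
When Enforcer claims an edge of weight $W$, the potential $\Phi$ increases by $\alpha W/b$. When Avoider claims such an edge, $\Phi$ decreases by $\alpha W$. Step (a) does not change $\Phi$.

From the beginning of step (b) until Avoider's next move on the main board, no edge that remains free changes its status as live or not, and no $w_v$ decreases. Her next edge there is thus at least as heavy as each of the edges he chose, and it cancels the increase caused by step (b). Therefore $\Phi\le|V|$ at every execution of step (a). Each frozen vertex contributes at least $k$ to $\Phi$, so there are at most $|V|/k\le2q$ of them.

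At the start of step (b), every unfrozen vertex has $w_v<k$. This step multiplies $w_v$ by at most $(1+\alpha/b)^b\le\ee^\alpha\le2$, which proves the second assertion.
\end{proof}

Fix $v\in V$. Consider the moment at which $v$ is treated in step (a), or the end of the game if this never happens. Write $a=a_v$, let $\ell$ be the number of edges live at $v$ at this moment, and let $m$ be the number of boxes of $v$. If $v$ is never frozen, then $\ell=m=0$.

Different boxes of $v$ lead to disjoint sets of classes, none of which is counted at $v$. Avoider gets one edge from each box, so in the end $v$ has neighbours in at least $a+m$ classes. Suppose for a contradiction that $a+m<k+t\le2k$.

By Claim~\ref{cl:potential},
\[
e_v\ln(1+\alpha/b)\le\ln(2k)+a\ln\frac1{1-\alpha}.
\]
We use the inequalities $\ln(1+\alpha/b)\ge\frac{\alpha}{(1+\alpha)b}$ and $\ln\frac1{1-\alpha}\le\frac\alpha{1-\alpha}$. They give
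\[
\frac{e_v}{b}\le\frac{2\ln(2k)}{\alpha}+(1+4\alpha)a\le a+11\sqrt{k\ln k}\le a+t.
\]
Hence
\begin{equation}\label{eq:claimed}
a+e_v\le q(a+t).
\end{equation}
A completed bundle has at most $q+s-1$ edges, and fewer than $q$ live edges lie outside the completed bundles. So
\begin{equation}\label{eq:live}
\ell\le m(q+s-1)+q-1.
\end{equation}

Each of the $Dq-1$ edges joining $v$ to the rest of $V$ belongs to at least one of the following types.
\begin{itemize}
\item It lies in the reserve. By (P2), there are at most $660tq$ such edges.
\item It was claimed while live at $v$. There are $a+e_v$ such edges.
\item It leads to a class counted at $v$, but is not the edge by which that class was counted. There are at most $a(s-1)$ such edges.
\item It was moved into a box of its other end. By Claim~\ref{cl:potential}, there are at most $2q$ such edges.
\item It is still live at $v$. There are $\ell$ such edges.
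\end{itemize}
By (P1), we have $(a+m)(s-1)\le4q/k\le q$. Adding up the five bounds and using \eqref{eq:claimed} and \eqref{eq:live}, we obtain
\[
D\le a+m+661t+4<k+662t+4.
\]
This contradicts $D=k+700t$.
\end{proof}

\section{Constructing the reserve}\label{sec:reserve}

We now prove Proposition~\ref{prop:reserve}, in the setting of Section~\ref{sec:setup}. The construction depends on the size of the bias. The phrase ``with high probability'' refers to $k\to\infty$, uniformly in $q$.

\subsection{Small bias}
Suppose that $q\le k^3$, so that $2k\le|V|\le k^5$. We let every class be a single vertex, which gives (P1) with $s=1$.

Call a pair $(S,T)$ of disjoint subsets of $V$ \emph{relevant} if $t\le|S|\le|T|$ and $|V\setminus(S\cup T)|<k$. Such a pair has $|T|\ge|V|/4\ge kq/4$. The number of relevant pairs with $|S|=j$ is at most
\begin{equation}\label{eq:pairs}
|V|^{j+k}\le\exp\Big(\frac{10jk\ln k}{t}\Big)\le\exp\Big(\frac{jt}{9000}\Big).
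\end{equation}
Here we used $j+k\le2jk/t$ and $t^2\ge90000k\ln k$.

Let $R$ be a random graph on $V$ with edge probability $t/k$. Each degree has mean at most $2tq$, so with high probability all degrees are at most $4tq$. For a relevant pair with $|S|=j$, the number of edges of $R$ between $S$ and $T$ has mean at least $jtq/4$. It is smaller than $jtq/8$ with probability at most $\exp(-jtq/32)\le\exp(-jt/16)$. By \eqref{eq:pairs}, with high probability this happens for no relevant pair.

Fix such a graph $R$, and delete fewer than $q$ of its edges to make its size divisible by $q$. The resulting balanced board is the reserve, and it satisfies (P2). Every relevant pair is still joined by at least $|S|tq/9$ of its edges.

Let $\cF$ consist of the sets of reserve edges joining the relevant pairs. Since $\ln(1+1/b)\ge1/q$, we have
\[
\sum_{F\in\cF}(1+1/b)^{-|F|}\le\sum_{j\ge t}\exp\Big(\frac{jt}{9000}-\frac{jt}{9}\Big)\le\frac1\ee.
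\]
By Fact~\ref{fact:criterion}, Enforcer can force an edge of $G_A$ between the two sets of every relevant pair.

Now let $|X|<k$. The components of $G_A[V]-X$ cannot be divided into two groups with at least $t$ vertices each. Suppose that every component had fewer than $t$ vertices. Then some union of components would have between $t$ and $2t$ vertices, which is impossible because $|V\setminus X|>k\ge3t$. So some component has at least $t$ vertices, and it misses fewer than $t$ vertices of $V\setminus X$. This proves (P3).

\subsection{Large bias}
Suppose that $q>k^3$. Partition $V$ as evenly as possible into $N=k^3$ classes, indexed by $[N]=\{1,\dots,N\}$. Then (P1) holds, and each class has between $0.9q/k^2$ and $3q/k^2$ vertices.

\begin{lemma}\label{lem:family}
There are sets $I_1,\dots,I_{tk}\subseteq[N]$ with the following properties.
\begin{enumerate}[{\rm (i)}]
\item $9k^2\le|I_i|\le11k^2$ for every $i$.
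\item $1\le|I_i\cap I_j|\le200k$ for all $i\ne j$.
\item Every element of $[N]$ lies in at most $20t$ of the sets.
\item For all disjoint $\cX,\cS\subseteq[N]$ with $|\cX|\le k$ and $|\cS|=t$, some $I_i$ meets $\cS$ and is disjoint from $\cX$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put each element in each set independently with probability $10/k$. The quantities in (i), (ii) and (iii) are binomial with means $10k^2$, $100k$ and $10t$, respectively, and their number is polynomial in $k$. So (i)--(iii) hold with high probability.

Fix $\cX$ and $\cS$ as in (iv). A given set $I_i$ has the required property with probability at least
\[
(1-10/k)^k\big(1-(1-10/k)^t\big)\ge\ee^{-11}\cdot\frac{5t}{k}.
\]
The probability that none of the $tk$ sets has it is at most $\exp(-5\ee^{-11}t^2)\le\exp(-7k\ln k)$. There are at most $N^{2k}=\exp(6k\ln k)$ choices of $\cX$ and $\cS$, so (iv) also holds with high probability.
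\end{proof}

Let $U_i$ be the union of the classes indexed by $I_i$. By (i) and (ii),
\[
8q\le|U_i|\le33q\qquad\text{and}\qquad 1\le|U_i\cap U_j|\le600q/k\quad(i\ne j).
\]
Let $H_i$ be the graph on $U_i$ formed by the pairs that lie in no other $U_j$. The graphs $H_i$ are pairwise edge-disjoint. By (iii), each vertex of $U_i$ is non-adjacent in $H_i$ to at most $20t\cdot600q/k\le q$ other vertices.

In any cut of $H_i$, a vertex on the smaller side has at least $|U_i|/2-q\ge3q$ neighbours on the larger side. Thus $H_i$ is $2q$-edge-connected, and it contains $q$ edge-disjoint spanning trees. Their union is our $i$th balanced board. Every vertex is incident to at most $20t\cdot33q=660tq$ edges of these boards, which is (P2).

By Fact~\ref{fact:trees}, Enforcer can make every $G_A[U_i]$ connected. Let $X\subseteq V$ with $|X|<k$, and let $\cX$ be the set of indices of the classes that meet $X$. The sets $U_i$ disjoint from $X$ pairwise intersect, so they all lie in one component of $G_A[V]-X$. By (iv), fewer than $t$ indices outside $\cX$ belong to none of the corresponding sets $I_i$. This proves (P3) and completes the proof of Proposition~\ref{prop:reserve}.\qed

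\section{Concluding remarks and open problems}\label{sec:remarks}

Our results determine the leading term of the thresholds as $k\to\infty$, but leave a factor of order $\sqrt{\ln k}$ in the next term. The logarithm enters twice. It makes the frozen vertices few enough for their boxes to be harmless to the other vertices, and it pays for the union bounds in the reserve.

\begin{problem}
Is there a constant $C$ such that Enforcer can force $k$-connectivity, or at least minimum degree $k$, whenever $n\ge(b+1)(k+C\sqrt k)$?
\end{problem}

We have not optimised the constants, and our bounds improve \eqref{eq:old} only when $k$ is large. For every fixed $k\ge2$, Theorem~\ref{thm:enforcer} shows that the thresholds of the vertex-connectivity game are linear in $n$, but it does not give the exact coefficient. For $k=1$, the coefficient is half of what edge counting allows. By Corollary~\ref{cor:main}, this ratio tends to $1$ as $k$ grows.

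\begin{problem}
Let $k\ge2$ be fixed, and let $\cP$ be one of the three properties in Corollary~\ref{cor:main}. Do $f^-_\cP(n)/n$ and $f^+_\cP(n)/n$ converge to a common limit? If so, is the limit the same for all three properties?
\end{problem}

\end{document}
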